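# A short proof of the Basic Homotopy Lemma in tracial rank one

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Lin's Basic Homotopy Lemma for simple C\*-algebras of tracial rank at most one. We first construct the homotopy in a matrix algebra of uncontrolled size, and then move it into the target one corner at a time. No determinants and no classification of algebras, or of maps into the target, are used. The argument also removes the tracial rank hypothesis on the domain.

## 1. Introduction

We give a new proof of the following theorem.

**Theorem 1** (Lin [11, Theorem 8.4]). *Let $C$ be a unital separable simple nuclear C\*-algebra with $TR(C)\le1$ which satisfies the UCT. For every $\varepsilon>0$ and finite $F\subset C$, there are $\delta>0$ and finite sets $G\subset C$, $P\subset\underline K(C)$ with the following property. Let $A$ be a unital simple C\*-algebra with $TR(A)\le 1$, let $\phi:C\to A$ be a unital homomorphism, and let $u\in A$ be a unitary with*
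$$\|[\phi(c),u]\|<\delta\quad(c\in G),\qquad \operatorname{Bott}(\phi,u)|_P=0. \tag{1}$$
*Then there is a continuous, piecewise smooth path of unitaries $u(t)\in A$ with*
$$u(0)=u,\qquad u(1)=1,\qquad \|[\phi(c),u(t)]\|<\varepsilon\quad(c\in F,\ t\in[0,1]).$$

### Previous proofs

The Basic Homotopy Lemma for a pair of unitaries is due to Bratteli, Elliott, Evans and Kishimoto [1]. Lin extended it to homomorphisms into algebras of tracial rank zero [10], and then proved Theorem 1.

His proof regards $(\phi,u)$ as an almost multiplicative map $C\otimes C(\mathbb T)\to A$. It compares this map with a model by means of a uniqueness theorem whose invariant consists of total K-theory, traces and determinants (the induced map on $U/CU$). This requires:

- that uniqueness theorem ([11, §7], which rests on [12]);
- a separate homotopy lemma for interval algebras [11, §4];
- a deformation of the spectral measure of $u$ [11, §5];
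- a correction of determinants, using the classification of $C$ as an AH algebra [11, §3 and Lemma 8.2].

The shortest later argument I know for these targets is that of Lin and Niu [14, Theorem 3.9], for commutative domains. It assumes an additional determinant condition and quotes the uniqueness theorem of [13]. Gong, Lin and Niu [6] developed this machinery for generalized tracial rank one. The abstract approach to classification [2], strengthened recently by [16], offers another route to uniqueness theorems. Its invariant is the same, however, so traces and determinants would still have to be matched. Note also that $A$ need not be $\mathcal Z$-stable [15].

### What is new

Consider the following form of Lin's tracial approximate divisibility, for a unital C\*-algebra $A$.

> **(Div)** For every $N\ge1$, $\eta>0$ and finite $S\subset A$, there are matrix units $(e_{ij})_{i,j=1}^N$ in $A$ with $\|[e_{ij},s]\|<\eta$ for $s\in S$, and $1-\sum_i e_{ii}\precsim e_{11}$.

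Here $\precsim$ is Murray–von Neumann subequivalence.

**Theorem 2.** *The statement of Theorem 1 holds for every unital separable simple nuclear $C$ satisfying the UCT, with $A$ ranging over all unital C\*-algebras satisfying (Div).*

Infinite-dimensional simple unital algebras of tracial rank at most one satisfy (Div). We reprove this known fact in §6, where we also treat the elementary case in which $A$ is a matrix algebra. Thus Theorem 1 follows in full.

The key step is Proposition 5, which connects $u\oplus1_N$ to $1$ for an *arbitrary* unital $A$. We let $N$ depend on $(A,\phi,u)$. This costs nothing, because (Div) is applied only after $N$ is known. It lets us work with products of *stabilized* algebras, whose K-theory is just the product of the K-theories. This is why determinants never appear.

Several ingredients are borrowed. The use of $C\otimes C(\mathbb T)$, of approximately central matrix algebras, and of the diagonal matrix of roots of unity comes from [11]. Applying stable uniqueness to a sequence of counterexamples is a standard method, as in [3]. Lemma 3 is well known (see [17, §2.7]), and Lemma 6 is a form of [9, Theorem 5.4]. No result of [11] is used.

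## 2. Conventions and quoted results

Homomorphisms are \*-homomorphisms, not necessarily unital. Fix $C$ as in Theorem 2, and put $E=C\otimes C(\mathbb T)$. This algebra is again nuclear and satisfies the UCT. Let $z\in C(\mathbb T)$ be the identity function, and let $\mathcal K$ denote the compact operators.

For a sequence of C\*-algebras, or of abelian groups, write
$$Q(B_n)=\prod_n B_n\Big/\bigoplus_n B_n .$$
We denote its elements by representing sequences.

**Null unitaries.** Fix $F$. We may assume that it lies in the unit ball and that $\varepsilon\le1$. For a homomorphism $\rho:C\to R$ and a unitary $w$ of the corner $\rho(1)R\rho(1)$, put
$$d_\rho(w)=\max_{c\in F}\|[\rho(c),w]\|.$$
Then $d_\rho(w^*)=d_\rho(w)$ and $d_\rho(ww')\le d_\rho(w)+d_\rho(w')$.

Call $w$ *$\varepsilon$-null for $\rho$* if it is joined to $\rho(1)$ by a continuous path of unitaries of this corner on which $d_\rho<\varepsilon$. If $\|w-w'\|<\eta\le1$, then the arc $w\exp(t\log(w^*w'))$ stays within $\eta$ of $w$. Hence
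$$w\text{ is $\varepsilon$-null and }\|w-w'\|<\eta\le1\quad\Longrightarrow\quad w'\text{ is $(\varepsilon+2\eta)$-null}. \tag{2}$$
Replacing a path by finitely many short arcs of this kind makes it piecewise smooth while keeping $d_\rho<\varepsilon$. So our task is to show that $u$ is $\varepsilon$-null for $\phi$.

**The Bott map.** Total K-theory $\underline K$ is the direct sum of the functors $K_i$ and $K_i(\,\cdot\,;\mathbb Z/j)$, for $i=0,1$ and $j\ge2$. It is countable for separable algebras. We have
$$\underline K(E)=\underline K(C)\oplus\beta(\underline K(C)),$$
where $\beta$ is given by Bott periodicity. The second summand is the kernel of the map induced by evaluation at $1\in\mathbb T$.

For $x$ in one of the summands of $\underline K(C)$, represent $\beta(x)$ by a difference of projections over the unitization of $E\otimes Z$, for a suitable commutative algebra $Z$. Approximate their entries by finite sums of elementary tensors and substitute $c\otimes z^j\mapsto\phi(c)u^j$. If $u$ commutes well enough with $\phi$, this gives almost projections. The resulting class in $\underline K(A)$ is $\operatorname{Bott}(\phi,u)(x)$. As usual, in (1) it is understood that $G$ is large enough and $\delta$ small enough for this to be well defined on $P$.

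We use only the following consequence of the definition, obtained by lifting projections.

> **(Bott)** Suppose $\|[\phi_n(c),u_n]\|\to0$ for all $c\in C$, and define $\Psi:E\to Q(A_n)$ by $\Psi(c\otimes z^j)=(\phi_n(c)u_n^j)_n$. Then $\Psi_*\beta(x)$ lifts to a class in $\underline K(\prod A_n)$ whose $n$th coordinate is $\operatorname{Bott}(\phi_n,u_n)(x)$ for all large $n$.

**Quoted results.** Apart from basic K-theory, the proof of Theorem 2 uses three general theorems. In the first two, $B$ is any unital C\*-algebra. A homomorphism into $B$ is *full* if the image of every nonzero element generates $B$ as a closed ideal.

> **(SU) Stable uniqueness** (Dadarlat–Eilers [3, Theorem 4.5], following Lin [8]). Let $\Theta:E\to B$ be unital and full. Let $\Phi_0,\Phi_1:E\to B$ be homomorphisms with $\Phi_0(1)=\Phi_1(1)$ and $[\Phi_0]=[\Phi_1]$ in $KK(E,B)$. For every finite $S\subset E$ and $\eta>0$, there are $m$ and a unitary $W\in M_{m+1}(B)$ with
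> $$\|W(\Phi_0(x)\oplus\Theta(x)^{\oplus m})W^*-\Phi_1(x)\oplus\Theta(x)^{\oplus m}\|<\eta\qquad(x\in S).$$

This holds for any unital separable nuclear $E$. We may take $W$ instead to be a unitary of the corner cut down by $q=\Phi_0(1)\oplus1_m$. To do so, add $1$ to $S$, decrease $\eta$, and take the unitary part of $qWq$.

> **(UMCT)** (Dadarlat–Loring [4]). The elements of $KK(E,B)$ that induce zero on $\underline K$ form a subgroup isomorphic, naturally in $B$, to the group $\operatorname{Pext}(K_*(E),K_{*+1}(B))$ of pure extensions.

> **(AC)** (Hulanicki; see [5, §§38, 42]). For any abelian groups $H_n$, the group $Q(H_n)$ is algebraically compact. That is, $\operatorname{Pext}(\,\cdot\,,Q(H_n))=0$.

Stable uniqueness and (UMCT) are also external inputs of Lin's proof; see the proof of [11, Theorem 7.1].

## 3. Vanishing Bott maps give equal KK-classes

**Lemma 3.** *Let $A_n$ be unital C\*-algebras, and let $\mathsf K$ be one of the summands of $\underline K$. The coordinate maps induce an isomorphism $\mathsf K(\prod(A_n\otimes\mathcal K))\cong\prod\mathsf K(A_n)$. It descends to an isomorphism*
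$$\mathsf K(Q(A_n\otimes\mathcal K))\cong Q(\mathsf K(A_n)).$$

*Proof.* The algebra $\prod(A_n\otimes\mathcal K)$ is the closure of the directed union of the algebras $\prod M_{k_n}(A_n)$, over all sequences $(k_n)$. Every sequence of $K_0$- or $K_1$-classes is represented by projections or unitaries in one of these algebras. This gives surjectivity for $K_0$ and $K_1$. Every sequence of equalities in $K_0$ is witnessed by partial isometries in one of them. This gives injectivity for $K_0$.

For injectivity on $K_1$, it suffices to show the following: if a unitary $w$ is homotopic to $1$, then some $w\oplus1_{2l}$ is joined to $1$ by a path with a universal Lipschitz constant. Indeed, such paths assemble to a continuous path in the product.

Choose unitaries $w=w_0,w_1,\dots,w_l=1$ with $\|w_j-w_{j-1}\|<1$. Then
$$\begin{aligned}
w\oplus1_{2l}&\sim w_0\oplus(w_1^*\oplus w_1)\oplus\dots\oplus(w_l^*\oplus w_l)\\
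&\sim(w_0\oplus w_0^*)\oplus\dots\oplus(w_{l-1}\oplus w_{l-1}^*)\oplus w_l\ \sim\ 1 .
\end{aligned}$$
The first and third homotopies are the usual $2\times2$ rotations, performed in all blocks at once. The second joins two unitaries at distance less than $1$. All three have universal Lipschitz constants.

The case of finite coefficients follows from the Bockstein sequences and the five lemma. Finally, $\mathsf K(\bigoplus(A_n\otimes\mathcal K))=\bigoplus\mathsf K(A_n)$ injects into the product in both degrees. The six-term sequence gives the last assertion. ∎

**Lemma 4.** *Let $\phi_n:C\to A_n$ be unital homomorphisms and $u_n\in A_n$ unitaries. Suppose that $\|[\phi_n(c),u_n]\|\to0$ for every $c\in C$, and that for every $x\in\underline K(C)$ we have $\operatorname{Bott}(\phi_n,u_n)(x)=0$ for all large $n$. Define $\Psi_0,\Psi_1:E\to Q(A_n)$ by*
$$\Psi_0(c\otimes z^j)=(\phi_n(c))_n,\qquad \Psi_1(c\otimes z^j)=(\phi_n(c)u_n^j)_n .$$
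*Then there are integers $k_n\ge n$ such that $[\Psi_0]=[\Psi_1]$ in $KK(E,Q(M_{k_n}(A_n)))$, where $A_n$ is embedded as the upper left corner.*

*Proof.* Order the sequences $\mathbf k=(k_n)$ by eventual domination. The algebras $Q_{\mathbf k}=Q(M_{k_n}(A_n))$ form a directed system with limit $Q_\infty=Q(A_n\otimes\mathcal K)$.

Every countable set of sequences has an upper bound in this order. Hence direct limits of abelian groups over this index set commute with countable powers. They therefore commute with $\operatorname{Hom}(\Gamma,\cdot)$ and $\operatorname{Ext}(\Gamma,\cdot)$ for countable $\Gamma$. Indeed, a countable free resolution of $\Gamma$ expresses these functors as the kernel and cokernel of a map between countable powers.

Put $\kappa=[\Psi_1]-[\Psi_0]$. We claim that $\kappa$ induces zero from $\underline K(E)$ to $\underline K(Q_\infty)$. On the summand $\underline K(C)$ this holds because $\Psi_0$ and $\Psi_1$ agree on $C\otimes1$. On $\beta(\underline K(C))$, the map $\Psi_0$ induces zero because it factors through evaluation at $1$, and $\Psi_1$ induces zero by (Bott) and Lemma 3.

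Since $\underline K(E)$ is countable, $\kappa$ already induces zero into some $\underline K(Q_{\mathbf k})$. By (UMCT), its class in $KK(E,Q_{\mathbf k})$ is given by a pure extension in $\operatorname{Ext}(K_*(E),K_{*+1}(Q_{\mathbf k}))$. The image of this extension in $\operatorname{Ext}(K_*(E),K_{*+1}(Q_\infty))$ is still pure, so it is zero by Lemma 3 and (AC).

Since $K_*(E)$ is countable, the extension already vanishes at some larger $\mathbf k$, which we may take with $k_n\ge n$. By naturality, $\kappa=0$ in $KK(E,Q_{\mathbf k})$ for this $\mathbf k$. ∎

## 4. A stable homotopy lemma

In the next statement, $\gamma$ need not be related to $\phi$. This will let one corner of the target borrow room from another.

**Proposition 5.** *Given $F$ and $\varepsilon$, there are $G,\delta,P$ with the following property. Let $A$ be any unital C\*-algebra, $\phi:C\to A$ a unital homomorphism, and $u\in A$ a unitary satisfying (1). Then there is $N\ge1$ such that*
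$$\alpha(u)\oplus1_N\quad\text{is $\varepsilon$-null for}\quad\alpha\phi\oplus\gamma^{\oplus N}:C\to M_{N+1}(D) \tag{3}$$
*for every unital C\*-algebra $D$, every homomorphism $\alpha:A\to D$, and every unital homomorphism $\gamma:C\to D$.*

*Proof.* Note that if (3) holds for given $D,\alpha,\gamma$, then it also holds for all larger $N$.

*Step 1: counterexamples.* Suppose the proposition is false. Choose triples $(G_n,\delta_n,P_n)$ with $G_n$ increasing to a dense subset of $C$, $\delta_n\to0$, and $P_n$ increasing to $\underline K(C)$. For the $n$th triple, choose $(A_n,\phi_n,u_n)$ satisfying (1) for which no $N$ works. Let $\Psi_0,\Psi_1$ and $(k_n)$ be given by Lemma 4.

Now choose $D_n,\alpha_n,\gamma_n$ for which (3) fails with $N=nk_n$. Put $B=Q(M_{k_n}(D_n))$. The maps $\alpha_n$, applied entrywise, define a homomorphism $Q(M_{k_n}(A_n))\to B$. Composing it with $\Psi_0$ and $\Psi_1$ gives $\Phi_0,\Phi_1:E\to B$ with
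$$\Phi_0(1)=\Phi_1(1),\qquad[\Phi_0]=[\Phi_1]\in KK(E,B).$$

*Step 2: a full homomorphism.* Let $v_n\in M_{k_n}(\mathbb C)$ be the diagonal matrix listing the $k_n$th roots of unity. Define a unital homomorphism $\Theta:E\to B$ by
$$\Theta(c\otimes z^j)=(\gamma_n(c)\otimes v_n^j)_n .$$
Given $\lambda\in\mathbb T$, choose $k_n$th roots of unity $\lambda_n\to\lambda$. A permutation matrix conjugates $v_n$ to $\lambda_nv_n$ and commutes with $\gamma_n(C)\otimes1$. So rotating the circle changes $\Theta$ only by a unitary conjugation.

For any closed ideal $J\subset B$, the ideal $\Theta^{-1}(J)\subset C(\mathbb T,C)$ is therefore rotation invariant. If it is nonzero, averaging a nonzero positive element shows that it contains a nonzero element $c\otimes1$. Since $C$ is simple, it then contains $1$, so $J=B$. Hence $\Theta$ is full.

*Step 3: the path.* Apply the corner form of (SU) with $S=(F\otimes1)\cup\{1\otimes z\}$ and $\eta=\varepsilon/4$, obtaining $m$ and $W$. Let $R_n$ be the corner of $M_{1+mk_n}(D_n)$ with unit $\alpha_n(1)\oplus1_{mk_n}$. After deleting zero rows and columns, $W$ is a unitary of $Q(R_n)$. Lift it to a sequence of unitaries $W_n\in R_n$, and put
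$$\rho_n=\alpha_n\phi_n\oplus\gamma_n^{\oplus mk_n},\qquad U_n=\alpha_n(u_n)\oplus1_{mk_n},\qquad Y_n=\alpha_n(1)\oplus v_n^{\oplus m}.$$

Both maps $\Phi_i\oplus\Theta^{\oplus m}$ send $c\otimes1$ to $(\rho_n(c))_n$. They send $1\otimes z$ to $(Y_n)_n$ for $i=0$, and to $(U_nY_n)_n$ for $i=1$. So we may fix $n\ge m$ with
$$d_{\rho_n}(W_n)<\eta,\qquad\|W_nY_nW_n^*Y_n^*-U_n\|<\eta .$$

Moving the scalar diagonal entries of $v_n$ around the circle gives a path of unitaries $Y(t)\in R_n$ from the unit to $Y_n$. This path commutes exactly with $\rho_n(C)$. Consequently $d_{\rho_n}<2\eta$ along the path
$$t\longmapsto W_nY(t)W_n^*Y(t)^* .$$
It starts at the unit and ends within $\eta$ of $U_n$. By (2), $U_n$ is $\varepsilon$-null for $\rho_n$.

Thus (3) holds for $D_n,\alpha_n,\gamma_n$ with $N=mk_n$, and hence with $N=nk_n$. This is a contradiction. ∎

## 5. Proof of Theorem 2

Take $G,\delta,P$ from Proposition 5, arranging that $F\subset G$ and $\delta\le\varepsilon$. Let $A$ satisfy (Div), let $\phi$ and $u$ satisfy (1), and let $N$ be given by the proposition. We show that $u$ is $3\varepsilon$-null for $\phi$. This suffices, since $\varepsilon$ is arbitrary.

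*Step 1: exact matrix units.* Let $\Lambda$ be the directed set of pairs $(S,\eta)$ with $S\subset A$ finite and $\eta>0$. Put
$$\mathbf A=\ell^\infty(\Lambda,A)\big/\{(a_\lambda):\lim_\lambda\|a_\lambda\|=0\},$$
and embed $A$ in $\mathbf A$ as the constant nets. We use nets because $A$ may be nonseparable.

By (Div), $\mathbf A$ contains matrix units $(e_{ij})_{i,j=1}^{N+1}$ which commute with $A$ and satisfy $f:=1-\sum_ie_{ii}\precsim e_{11}$. Put $D=e_{11}\mathbf Ae_{11}$ and $\gamma(c)=\phi(c)e_{11}$.

For a projection $p\in\mathbf A$ commuting with $A$, write $u_p=up+(1-p)$. Then
$$d_\phi(u_p)\le d_\phi(u)<\varepsilon. \tag{4}$$

*Step 2: one corner.* Let $p$ be any of $f,e_{11},\dots,e_{N+1,N+1}$. We claim that $u_p$ is $\varepsilon$-null for $\phi$ in $\mathbf A$.

Choose $s\in\mathbf A$ with $s^*s=p$ and $ss^*\le e_{11}$. Since $p$ commutes with $A$, the formula $\alpha(a)=sas^*$ defines a homomorphism $A\to D$. Choose distinct indices $i_1,\dots,i_N$ with each $e_{i_ji_j}$ orthogonal to $p$, and form the row
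$$V=(s^*,e_{i_11},\dots,e_{i_N1}).$$
Then $V^*V=\alpha(1)\oplus1_N$ in $M_{N+1}(D)$, and $r:=VV^*=p+\sum_je_{i_ji_j}$ commutes with $A$. Moreover,
$$V\big(\alpha\phi(c)\oplus\gamma(c)^{\oplus N}\big)V^*=\phi(c)r,\qquad V\big(\alpha(u)\oplus1_N\big)V^*=up+(r-p).$$
If $w(t)$ is a path given by (3), then $Vw(t)V^*+(1-r)$ joins $u_p$ to $1$, and $d_\phi<\varepsilon$ along it. This proves the claim.

*Step 3: one corner at a time.* List these $N+2$ projections as $p_1,\dots,p_{N+2}$, and put $q_j=p_1+\dots+p_j$, with $q_0=0$. Then $u_{q_j}=u_{q_{j-1}}u_{p_j}$.

Multiply the path from Step 2 for $p_j$ by the fixed unitary $u_{q_{j-1}}$. This joins $u_{q_{j-1}}$ to $u_{q_j}$, and $d_\phi<2\varepsilon$ along it by (4). Concatenating gives a path $w(t)$ of unitaries in $\mathbf A$ from $1$ to $u$ on which $d_\phi<2\varepsilon$. In particular, the error does not grow with $N$.

*Step 4: back to $A$.* A path of unitaries starting at $1$ lifts through any unital surjection: subdivide it and lift logarithms. So lift $w(t)$ to a norm-continuous path of unitaries $(w_\lambda(t))_\lambda$ in $\ell^\infty(\Lambda,A)$ starting at $1$.

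The paths $w_\lambda$ are equicontinuous, and the norm of $\mathbf A$ is the $\limsup$ of the coordinate norms. By compactness of $[0,1]$, for all large $\lambda$ we have
$$\max_t d_\phi(w_\lambda(t))<2\varepsilon,\qquad\|w_\lambda(1)-u\|<\varepsilon/2 .$$
By (2), $u$ is $3\varepsilon$-null for $\phi$ in $A$. ∎

## 6. Proof of Theorem 1

Let $A$ be an infinite-dimensional unital simple C\*-algebra with $TR(A)\le1$. We use three basic facts.

**(T1)** For every finite $S\subset A$, $\eta>0$ and $r_0$, there is a subalgebra $I\subset A$, with unit $p$, such that
$$\|[p,s]\|<\eta,\qquad\operatorname{dist}(psp,I)<\eta,\qquad\tau(1-p)<\eta$$
for all $s\in S$ and all tracial states $\tau$. Here $I$ is a finite direct sum of algebras $C(X,M_r)$, with $X$ a point or $[0,1]$ and $r\ge r_0$. This is the standard form of the definition; see [7] and [9, Definition 2.2 and Corollary 3.3].

**(T2)** Every nonzero corner of $A$ is again infinite-dimensional, simple and of tracial rank at most one [9, Proposition 3.4].

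**(T3)** If projections $p,q\in A$ satisfy $\tau(p)<\tau(q)$ for all tracial states $\tau$, then $p\precsim q$ [9, Theorem 4.7].

**Lemma 6** (cf. [9, Theorem 5.4]). *Such an algebra $A$ satisfies (Div).*

*Proof.* Fix $N$. It suffices to find matrix units for which both $\|[e_{ij},s]\|$, for $s\in S$, and $\sup_\tau\tau(1-\sum e_{ii})$ are arbitrarily small. Once the latter is below $1/(N+1)$, (T3) gives $1-\sum e_{ii}\precsim e_{11}$.

*One element.* First let $S=\{h\}$, where $h=h^*$ has spectrum $[0,1]$, and let $0<\eta<1$. Choose finitely many nonzero $g_j\in C([0,1])_+$ such that every open subinterval of length $\eta$ contains the support of one of them. By simplicity, there are $L$ and $x_{ij}\in A$ with $\sum_{i=1}^Lx_{ij}^*g_j(h)x_{ij}=1$ for every $j$.

Apply (T1) to $h$ and the $x_{ij}$, with $r_0\ge\max(NL,N/\eta)$ and a sufficiently small tolerance. We obtain $I$ and $p$, a positive contraction $h'\in I$, and elements $y_{ij}\in I$ such that
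$$\tau(1-p)<\eta,\qquad\|h-(1-p)h(1-p)-h'\|<\eta,$$
and each $\sum_iy_{ij}^*g_j(h')y_{ij}$ is invertible in $I$.

Hermitian matrices with a repeated eigenvalue have codimension three. After a small perturbation, we may therefore assume that $h'$ has distinct eigenvalues at every point of every summand $C(X,M_r)$. Line bundles over $X$ are trivial, so in this summand
$$h'=\sum_{a=1}^r\lambda_af_{aa},$$
where $(f_{ab})$ are matrix units and $\lambda_1<\dots<\lambda_r$ are continuous functions $X\to[0,1]$.

Invertibility forces each $g_j(h')$ to have rank at least $r/L\ge N$ at every point. So, at every point, each open subinterval of length $\eta$ contains at least $N$ eigenvalues. Hence any $N$ consecutive eigenvalues lie within $\eta$ of one another. Define
$$e_{ij}=\sum_{b=0}^{\lfloor r/N\rfloor-1}f_{bN+i,\,bN+j}\qquad(1\le i,j\le N)$$
in each summand, and add over the summands. Then $\|[e_{ij},h']\|\le\eta$, so $\|[e_{ij},h]\|<3\eta$. Also
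$$\tau\Big(1-\sum_i e_{ii}\Big)<\eta+N/r_0\le2\eta .$$
For $S=\{0\}$, the same formula works with any full system of matrix units $(f_{ab})$ in each summand.

*General $S$.* By (T1), each $s\in S$ is within $2\eta$ of $(1-p)s(1-p)+s'$ for some $s'\in I$, and $\tau(1-p)<\eta$. Each summand of $I$ is generated by its constant matrix units $(f_{ab})$ and one self-adjoint element $h\in f_{11}Af_{11}$, which is zero or has spectrum $[0,1]$.

By (T2), we may apply the first part to $h$ in $f_{11}Af_{11}$, obtaining matrix units $(e'_{ij})$. Put $e_{ij}=\sum_af_{a1}e'_{ij}f_{1a}$, and add over the summands. These matrix units lie in $pAp$ and commute with all the $f_{ab}$. They commute as well as we wish with each $h$, and hence with each $s'$.

A tracial state of $A$ restricts to a multiple of a tracial state on each corner, so we can also make $\tau(p-\sum e_{ii})<\eta$ for all $\tau$. Thus we can achieve $\|[e_{ij},s]\|<5\eta$ and $\tau(1-\sum e_{ii})<2\eta$. ∎

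*Proof of Theorem 1.* For infinite-dimensional $A$, combine Theorem 2 with Lemma 6.

A finite-dimensional $A$ can occur only if $C\cong M_l$ for some $l$, since $\phi$ is injective. In that case, also put matrix units $(c_{ij})$ of $C$ into $G$. The element $\sum_i\phi(c_{i1})u\phi(c_{1i})$ commutes with $\phi(C)$ and is within $l\delta$ of $u$. After decreasing $\delta$, depending only on $l$ and $\varepsilon$, its unitary part is within $\varepsilon/4$ of $u$. The unitary group of the finite-dimensional algebra $A\cap\phi(C)'$ is connected, so $u$ is $\varepsilon$-null by (2). ∎

## 7. Two remarks

**Length.** The proof gives no uniform bound on the length of the path, since $N$ depends on $(A,\phi,u)$. No such bound exists, because simple algebras of tracial rank one can have infinite exponential length (see [11, Remark 6.4]).

**Non-simple domains.** Simplicity of $C$ was used only to show that $\Theta$ is full, so it can be replaced by controlled fullness of $\phi$. Fix a function $L:C_+\setminus\{0\}\to\mathbb N$. For finite $H\subset C_+\setminus\{0\}$, call a unital homomorphism $\gamma$ *$H$-full* if for every $c\in H$ there are contractions $x_1,\dots,x_{L(c)}$ with $\sum_i x_i^*\gamma(c)x_i=1$.

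*Theorem 2 holds for every unital separable nuclear $C$ satisfying the UCT, provided $\phi$ is $H$-full. Here $G,\delta,P$ and the finite set $H$ depend only on $C,F,\varepsilon$ and $L$.*

To see this, restrict Proposition 5 to $H$-full maps $\gamma$. In its proof, choose increasing finite sets $H_n$ whose union meets every nonzero closed ideal of $C$. For example, take the elements $(c-\frac12)_+$, with $c$ in a countable dense set of positive elements of norm one. For $c\in\bigcup H_n$, the element $\Theta(c\otimes1)$ generates $B$ as an ideal, so the averaging argument again shows that $\Theta$ is full. In §5, the map $\gamma=\phi(\cdot)e_{11}$ is $H$-full whenever $\phi$ is. Nothing else changes.
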